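\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\x}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\kf}{\kappa_{\mathrm{fr}}}

\title[Sharp maximal speed bounds for open quantum systems]{Sharp Maximal Speed Bounds for Open Quantum Systems}
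\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp maximal velocity bounds for the von Neumann-Lindblad equation. Suppose that the Hamiltonian and the jump operators have $n$ bounded commutators with the position. Then the probability of being at distance $r$ beyond the light cone at time $t$ is at most a Gaussian term plus $C(1+t)^2r^{-2n}$. This doubles the known decay exponent, from $n-1$ to $2n-2$. We show that the exponent, the slope of the cone and the condition $n>1$ are optimal. For Schr\"odinger operators $-\Delta+V$ with singular potentials, we prove that friction produces a light cone whose slope is independent of the initial state. No energy cutoff is used.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine how fast a Markovian open quantum system can spread and how much probability can leak out of its light cone.

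Effective light cones were first established by Lieb and Robinson \cite{LR} for spin systems, and their bounds extend to dissipative dynamics \cite{Pou}. For the Schr\"odinger equation, maximal velocity estimates go back to Sigal and Soffer \cite{SS}. See \cite{APSS,HSS,Sk} for later propagation estimates and \cite{FLS} for the Bose-Hubbard model. Breteaux, Faupin, Lemm and Sigal \cite{BFLS} brought this approach to open systems. Assuming $n$ bounded commutators with $\x=\sqrt{1+|x|^2}$, they bounded the probability of $\{\x\ge\eta\}$ by $C\eta^{1-n}$ for $\eta\ge a+ct$. Here $c$ must exceed the norm $\kappa$ of a velocity operator. They also asked whether the kinetic energy $-\Delta$ can be allowed.

Their result has since been developed in several directions. Breteaux, Faupin, Lemm, Ou Yang, Sigal and Zhang \cite{BFLOSZ} treated $-\Delta+V$, for smooth decaying $V$, by estimating the part of the state below a fixed energy. Zhang \cite{Z1,Z2} treated abstract and non-autonomous closed systems. In \cite{BFLOSZ,Z2}, as in \cite{BFLS}, $n$ commutators give the rate $t^{1-n}$. Sigal and Wu \cite{SW} obtained exponential tails for open systems under analyticity assumptions, which exclude power-law couplings; see also \cite{CJWW}. For free lattice particles with hopping $|x-y|^{-\alpha}$, the threshold for a linear light cone is $\alpha=d+1$ \cite{Tran}.

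We go beyond these results in three respects. First, under hypotheses weaker than those of \cite{BFLS}, we replace the exponent $n-1$ by the optimal exponent $2n-2$, and our bound holds up to the front of the cone. Second, we replace $\kappa$ by the exact maximal speed. Third, for $-\Delta+V$ with friction, we obtain a light cone for the whole state, without an energy cutoff.

\subsection{The von Neumann-Lindblad equation}
Let $\cH$ be a separable Hilbert space. A \emph{state} is a positive operator on $\cH$ with trace one. We study the von Neumann-Lindblad (vNL) equation
\begin{equation}\label{vNL}
\partial_t\rho_t=L\rho_t,\qquad L\rho:=-i[H,\rho]+\sum_{j\ge1}W_j\rho W_j^*-\tfrac12(N\rho+\rho N).
\end{equation}
Here $H$ is self-adjoint, the map $W:\psi\mapsto(W_j\psi)_{j\ge1}$ is bounded from $\cH$ to $\ell^2(\cH)$, and $N:=W^*W=\sum_jW_j^*W_j$. The operator $L$ generates a semigroup $\beta_t$ of completely positive, trace preserving maps \cite[Section 5.5]{Dav}. We write $\rho_t=\beta_t\rho_0$, and $\beta_t'$, $L'$ denote the duals acting on observables.

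\subsection{Main results}
We measure position by a self-adjoint operator $\Phi$, the main example being $\Phi=\x$ on $L^2(\R^d)$. Operators on $\cH$ act on $\ell^2(\cH)$ componentwise. We set
\[
\chi_\eta:=\chi_{[\eta,\infty)}(\Phi),\qquad A(\xi):=e^{i\xi\Phi}Ae^{-i\xi\Phi}\quad(\xi\in\R).
\]

\medskip\noindent\textbf{Assumptions.}
Let $n\ge1$ be a real number. We say that $A$ is of class $\cC^n$ if $e^{i\xi\Phi}$ preserves the domain $\cD(A)$ and there are bounded operators $A^{(k)}$ such that
\begin{equation}\label{Cn}
\Big\|A(\xi)-A-\sum_{1\le k<n}\frac{(i\xi)^k}{k!}A^{(k)}\Big\|\le C|\xi|^n,\qquad\xi\in\R.
\end{equation}
The coefficients are the commutators $A^{(1)}=[\Phi,A]$, $A^{(k+1)}=[\Phi,A^{(k)}]$. Our first assumption is
\begin{equation}\label{A}
H\text{ and }W\text{ are of class }\cC^n\text{ for some real }n>1.
\end{equation}
For comparison, \cite{BFLS} assumes that $\Phi=\x$, that $n$ is an integer, and that
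\begin{equation}\label{old}
\x^{-1}\cD(H)\subset\cD(H),\qquad
\|\mathrm{ad}^k_{\x}H\|+\sum_j\|\mathrm{ad}^k_{\x}W_j\|^2<\infty\quad(1\le k\le n).
\end{equation}
For $n\ge2$ this implies \eqref{A}, by Lemma \ref{lem:old}. For $n=1$ the bound of \cite{BFLS} gives no decay.

The velocity operator of \cite{BFLS} and its time averages are
\begin{equation}\label{gamma}
\gamma:=i[H,\Phi]+\Re\big(W^*[\Phi,W]\big),\qquad
\gamma_\tau:=\frac1\tau\int_0^\tau\beta_s'(\gamma)\,ds.
\end{equation}
We define
\[
\kappa:=\|\gamma\|,\qquad\kappa_\tau:=\sup\operatorname{spec}\gamma_\tau,\qquad\kappa_*:=\inf_{\tau>0}\kappa_\tau.
\]
Since $\beta_s'$ is a contraction, $-\kappa\le\kappa_*\le\kappa_\tau\le\kappa$.

\begin{thm}[Sharp maximal speed bound]\label{thm:main}
Assume \eqref{A} and let $\tau>0$. There is $C>0$ such that, for all $b\in\R$, all states $\rho_0$ with $\chi_b\rho_0=0$, and all $t\ge0$, $r>0$,
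\begin{equation}\label{main}
\Tr(\chi_{b+\kappa_\tau t+r}\,\rho_t)\le C\exp\Big(-\frac{r^2}{C(1+t)}\Big)+C\,\frac{(1+t)^2}{r^{2n}}.
\end{equation}
\end{thm}

In the form of \cite[Theorem 1.1]{BFLS}, this reads as follows.

\begin{cor}\label{cor:main}
Assume \eqref{A} with $\Phi=\x$. Let $\rho_0=\rho_{\rm st}+\lambda$, where $\rho_{\rm st}\ge0$ is a static solution of \eqref{vNL} and $\lambda$ is self-adjoint and trace class, with $\chi_b\lambda=0$ for some $b>0$. Then, for all $a>b$ and $c>\kappa_*$, there is $C>0$ such that
\[
\Tr(\chi_\eta\rho_t)\le C(1+t)^2\eta^{-2n}+\Tr(\chi_\eta\rho_{\rm st})\qquad\text{for all }\eta\ge a+ct,\ t>0.
\]
In particular, the error term is $O(\eta^{2-2n})$.
\end{cor}

We turn to Schr\"odinger operators, for which $[H,\Phi]$ is unbounded.

\medskip\noindent\textbf{Assumptions in the Schr\"odinger case.}
Let $\cH=L^2(\R^d)$ and $\Phi=\x$.
\begin{itemize}
\item[(S1)] $H=-\Delta+V$ is a form sum, where $V_+\in L^1_{\rm loc}$ and $V_-$ is $(-\Delta)$-form bounded with relative bound less than one. Adding a constant to $V$, we take $H\ge1$. We set $\cQ:=\cD(H^{1/2})$ and $\|u\|_\cQ:=\|H^{1/2}u\|$.
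\item[(S2)] $W$ is of class $\cC^n$ for some $n>1$. Moreover, $W$ and $[\Phi,W]$ are bounded from $\cQ$ to $\ell^2(\cQ)$, and $N$ and $[\Phi,N]$ are bounded on $\cQ$.
\item[(S3)] (Friction.) There are $\nu,E>0$ such that $L'H\le\nu(E-H)$, in the sense that
\[
\|Wu\|_{\ell^2(\cQ)}^2-\Re\lan u,Nu\ran_\cQ\le\nu\big(E\|u\|^2-\|u\|_\cQ^2\big),\qquad u\in\cQ.
\]
\end{itemize}
The operator $\gamma$ in \eqref{gamma} is now bounded from $\cQ$ to $\cH$. Hence
\[
\kf:=\inf\{c>0:\ \gamma\le c+\alpha(H-E)\text{ on }\cQ\text{ for some }\alpha>0\}
\]
is finite. If $V\ge V_0$ for a constant $V_0$, the inequality $i[H,\Phi]\le-\alpha\Delta+\alpha^{-1}$ gives
\[
\kf\le2\sqrt{(E-V_0)_+}+\|W\|\,\|[\Phi,W]\|.
\]

\begin{thm}[Maximal speed bound without energy cutoff]\label{thm:S}
Assume {\rm(S1)--(S3)}. Let $c>\kf$ and let $m\ge1$ be an integer. There is $C>0$ such that, for all $b$, all states $\rho_0$ with $\chi_b\rho_0=0$, all $t\ge0$ and all $r\ge\max\{ct,2\}$,
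\begin{equation}\label{mainS}
\Tr(\chi_{b+r}\,\rho_t)\le C\,\frac{(1+t)^2}{r^{2n}}\Tr(H\rho_0)+C\Big(\frac{\log r}{r}\Big)^{2m}\int_0^t\Tr(H^m\rho_s)\,ds.
\end{equation}
Moreover, $\Tr(H\rho_s)\le E+\Tr(H\rho_0)$ for all $s\ge0$. For \emph{every} state $\rho_0$,
\begin{equation}\label{all}
\lim_{t\to\infty}\Tr(\chi_{ct}\,\rho_t)=0.
\end{equation}
\end{thm}

Thus, for $n\ge3/2$, a localized state of finite energy leaks at the rate $t^{-1}\log^2t$. If its $m$-th energy moment stays bounded and $n\ge m+1/2$, the rate is $t^{1-2m}\log^{2m}t$.

To state in what sense these results are optimal, we introduce the worst-case leakage
\[
\cP_t(c):=\sup\{\Tr(\chi_{b+ct}\,\rho_t):\ b\in\R,\ \rho_0\text{ a state with }\chi_b\rho_0=0\}.
\]

\begin{thm}[Optimality]\label{thm:opt}
\hfill
\begin{itemize}
\item[(a)] Assume \eqref{A}. If $c>\kappa_*$, then $\cP_t(c)=O(t^{2-2n})$ as $t\to\infty$. If $c<\kappa_*$, then $\liminf_{t\to\infty}\cP_t(c)>0$.
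\item[(b)] Let $d\ge2$, $\Phi=\x$, $W=0$ and $n\ge1$. There are a Hamiltonian $H$ of class $\cC^n$, which satisfies \eqref{old} if $n$ is an integer, and a compactly supported state $\rho_0$ such that
\[
\limsup_{t\to\infty}t^{2n-2}\Tr(\chi_{ct}\,\rho_t)>0\qquad\text{for every }c>0.
\]
In particular, one bounded commutator does not imply a finite speed.
\item[(c)] Let $m\ge1$ be an integer. There are $H$, $W$ satisfying {\rm(S1)--(S3)} for all $n$, and a compactly supported state $\rho_0$ with $\sup_t\Tr(H^m\rho_t)<\infty$, such that
\[
\limsup_{t\to\infty}t^{2m-1+\eps}\Tr(\chi_{ct}\,\rho_t)=\infty\qquad\text{for all }c,\eps>0.
\]
\end{itemize}
\end{thm}

\subsection{Existence and stochastic representation of solutions}\label{sec:exist}
We represent $\rho_t$ by the linear stochastic Schr\"odinger equation, see e.g.\ \cite{BG}. Let $B_j$ be independent real Brownian motions. Let $\Gamma$ be either $0$ or the non-negative function of $H$ defined in \eqref{Gamma} below, and put $K:=-iH-\Gamma$. We consider equations
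\begin{equation}\label{sde}
du=(Ku+f)\,dt+\sum_jg_j\,dB_j
\end{equation}
with adapted, square integrable $f$ and $g$, valued in $\cH$ and $\ell^2(\cH)$ respectively. They are understood in the Duhamel form
\[
u_t=e^{tK}u_0+\int_0^te^{(t-s)K}f_s\,ds+\sum_j\int_0^te^{(t-s)K}g_{j,s}\,dB_{j,s}.
\]
This is equivalent to testing \eqref{sde} against vectors in $\cD(K^*)=\cD(H)$ \cite[Chapter 6]{DZ}. We use three standard facts.

\emph{Existence.} Let $\cX$ be $\cH$ or $\cQ$. Let $Y:\cX\to\cH$ and $U:\cX\to\ell^2(\cX)$ be bounded, with $\|e^{tK}Y\|_{\cB(\cX)}\le C(1+t^{-1/2})$. For $f=Yu$ and $g=Uu$, the Duhamel map is a contraction in the norm $\sup_te^{-\omega t}(\E\|u_t\|_\cX^2)^{1/2}$ if $\omega$ is large. So each $u_0\in\cX$ gives a unique adapted, mean-square continuous solution in $\cX$. We call it the solution \emph{with coefficients $(Y,U)$}. For the analytic families of coefficients used below, the contraction is locally uniform in the parameter, so the solution is analytic as well.

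\emph{Averages.} Let $\Gamma=0$ and $\cX=\cH$. It\^o's formula for $e^{iHt}u_t$ gives
\begin{equation}\label{avg}
\E|u_t\ran\lan u_t|=e^{tL_{Y,U}}|u_0\ran\lan u_0|,\qquad
L_{Y,U}\rho:=-i[H,\rho]+Y\rho+\rho Y^*+\sum_jU_j\rho U_j^*.
\end{equation}
In particular, $e^{tL_{Y,U}}$ preserves positivity. We denote by $\psi_t$ the solution with $\Gamma=0$ and coefficients $(-\frac12N,W)$. If $\rho_0=|\psi_0\ran\lan\psi_0|$, then $\rho_t=\E|\psi_t\ran\lan\psi_t|$.

\emph{Energy identity.} Let $P_\Lambda:=\chi_{[-\Lambda,\Lambda]}(H)$. Since $KP_\Lambda$ is bounded, $P_\Lambda u_t$ is an It\^o process. Hence, for $h=P_\Lambda$ or $h=HP_\Lambda$,
\begin{equation}\label{ito}
\frac{d}{dt}\E\lan u,hu\ran=\E\Big[-2\lan u,h\Gamma u\ran+2\Re\lan hu,f\ran+\sum_j\lan g_j,hg_j\ran\Big].
\end{equation}
All such differential relations are meant in integrated form.

\subsection{Discussion of the results}\label{sec:disc}
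Theorem \ref{thm:main} is a quantum analogue of the Fuk-Nagaev inequality for sums of independent random variables \cite{FN}. The first term in \eqref{main} describes many short jumps, and the second describes one long jump. The factor $t^2$ appears because amplitudes can add coherently. The estimate allows the critical slope $\kappa$, which is excluded in \cite{BFLS}. For $n\ge2$, it confines the front to a layer of width $O(\sqrt t)$.

Theorem \ref{thm:opt}(a) identifies $\kappa_*$ as the maximal speed uniformly over localized states. An individual state may be slower.

Theorem \ref{thm:S} and the result of \cite{BFLOSZ} are complementary. The latter needs no friction, but it bounds $\Tr(g(H)\chi g(H)\rho_t)$ for an energy cutoff $g$, and its slope depends on $g$. Its hypotheses also involve the weighted commutators $\x[p,\cdot]$, $p=-i\nabla$, which rules out momentum kicks such as $e^{iq\cdot x}$. Lemm and M\"obus \cite{LM} found a related effect of dissipation: multi-photon loss gives Bose-Hubbard models a state-independent, almost linear light cone.

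We now give examples.

(A) All systems covered by \cite{BFLS} with $n\ge2$ satisfy \eqref{A}. On $\ell^2(\Z^d)$, let $\Phi$ be a Lipschitz function, such as the distance to a set, and let $n>1$ be non-integer. By the Schur test, any kernel bounded by $C\lan x-y\ran^{-d-n}$ is of class $\cC^n$. An arbitrary real potential may be added to $H$.

(B) Take $\cH=\ell^2(\Z)$, $\Phi=x$, $H$ the discrete Laplacian and $W_j=|j\ran\lan j|$, $j\in\Z$. Then $\gamma$ commutes with $H$ and has zero diagonal, so $\beta_s'\gamma=e^{-s}\gamma$. Hence $\kappa_*=0$, whereas $\kappa=2$.

If instead $H=0$ and $W$ is the unit shift to the right, the position is a Poisson process and $\gamma=1$. The central limit theorem then shows that the Gaussian term in \eqref{main} cannot be dropped for $n>2$.

(C) Let $|V|$ be infinitesimally $(-\Delta)$-form bounded, as for Coulomb potentials. Let $g\in H^1(\R^d)$ be real, with $\|g\|=1$, and either Gaussian or compactly supported. For $0\le\zeta\le1$ put
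\begin{equation}\label{grw}
(W\psi)(x,y):=g(y-x)\,\psi(x'),\qquad x':=(1-\zeta)x+\zeta y.
\end{equation}
The $W_j$ are obtained by expanding in an orthonormal basis in $y$. For Gaussian $g$ and $\zeta=0$ this is the model of \cite{GRW}, and $\zeta>0$ gives a dissipative version of the type introduced in \cite{SVB}.

The map $(x,y)\mapsto(y-x,x')$ preserves Lebesgue measure. Hence $N=1$ and
\[
\|\nabla_xW\psi\|^2=\|\nabla g\|^2\|\psi\|^2+(1-\zeta)^2\|\nabla\psi\|^2.
\]
The operator $W(\xi)$ has the additional factor $e^{i\xi(\x-\lan x'\ran)}$. The function $\x-\lan x'\ran$ is bounded by $|y-x|$ and has bounded gradient, so (S2) holds for all $n$. If $\zeta>0$, then (S3) holds for any $0<\nu<1-(1-\zeta)^2$ and a suitable $E$.

(D) Assumption (S3) cannot be omitted. Take $\zeta=0$ and constant $V$ in (C). Then $\sum_jW_j\rho W_j^*=\int|\hat g(q)|^2e^{iq\cdot x}\rho e^{-iq\cdot x}dq$, so the particle receives independent centered kicks $q_i$ at Poisson times $t_i$. These translate the free position distribution by $2\sum_{t_i<t}(t-t_i)q_i$. Divided by $t^{3/2}$, this vector converges in law to a non-degenerate Gaussian. Hence $\Tr(\chi_{ct}\rho_t)\to1$ for every $c$. This $t^{3/2}$ spreading is well known \cite{GRW}.

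\medskip\noindent\textit{Open problem.} Decide whether the logarithms in \eqref{mainS} are needed, and allow unbounded jump operators.

\medskip
Our proof follows the truncation scheme of \cite{FN}; for truncation in long-range spin systems, see \cite{FGCG}. We remove the long jumps and estimate the remaining dynamics with exponential weights, as in \cite{CT,SW}. The exponent doubles because we compare the two dynamics through the vectors $\psi_t$ rather than in trace norm. For closed systems, working with amplitudes is of course customary \cite{HSS,Sk}. In the Schr\"odinger case we also absorb the very high energies, and we use $H$ as a Lyapunov function, as in the theory of Markov chains \cite{MT}.

Section \ref{sec:main} derives Theorems \ref{thm:main} and \ref{thm:S} from a stability estimate and two weighted estimates, which are proved in Section \ref{sec:proofs}. Section \ref{sec:opt} proves Theorem \ref{thm:opt}. Appendix \ref{app} contains the approximation lemma and the commutator expansions.

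\medskip\noindent\textit{Notation.} We write $\Re A=\frac12(A+A^*)$, and $O(\delta)$ denotes an operator of norm at most $C\delta$. Constants never depend on $t$, $r$ or the parameters $\mu,\ell$ below. Except in Corollary \ref{cor:main}, they are also independent of $b$ and of the initial state.

\section{Stability and weighted estimates and proofs of Theorems \ref{thm:main} and \ref{thm:S}}\label{sec:main}

\subsection{The truncated dynamics}
We refer to the setting of Theorem \ref{thm:main} as Case I and to that of Theorem \ref{thm:S} as Case II. Both \eqref{main} and \eqref{mainS} are affine in $\rho_0$. So we may take $\rho_0=|\psi_0\ran\lan\psi_0|$ with $\chi_b\psi_0=0$, and $\psi_0\in\cQ$ in Case II. We may also assume that $\psi_0$ has bounded spectral support with respect to $\Phi$. This is automatic in Case II and follows by density in Case I.

Multiplying the expansions of $W(\xi)^*$ and $W(\xi)$ shows that $N$ is of class $\cC^n$, with
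\begin{equation}\label{N1}
N^{(1)}=W^*W^{(1)}-(W^{(1)})^*W.
\end{equation}

Fix a length $\ell\ge1$. To an operator $A$ of class $\cC^n$, Lemma \ref{lem:trunc} associates a truncation $\wt A$ at range $\ell$, such that $\wt A(\xi)$ extends to an entire function $\wt A(z)$. For $n>1$ and $0\le\mu\le1$, the lemma gives
\begin{equation}\label{trunc}
\wt A=A+O(\ell^{-n}),\qquad\wt A(-i\mu)=A+\mu A^{(1)}+O(\delta),\qquad\delta:=\mu^2+\ell^{-n}e^{\mu\ell}.
\end{equation}
In Case II it also gives, for $A=W,N$,
\begin{equation}\label{truncQ}
\wt A(-i\mu)=A+O(\ell^{-1}e^{\mu\ell})\quad\text{as operators on }\cQ.
\end{equation}

Let $\wt\psi_t$ be the solution with initial value $\psi_0$ and coefficients $(Y,\wt W)$, where
\begin{align}
&\text{Case I:}&&\Gamma:=0,&&Y:=-i(\wt H-H)-\tfrac12\wt N;\\
&\text{Case II:}&&\Gamma:=(\eps H)^m(1+\eps H)^{1-m},&&Y:=-\tfrac12\wt N.\label{Gamma}
\end{align}
Here $\eps>0$ is a small parameter, and $\Gamma$ absorbs the energies above $1/\eps$.

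\subsection{The key estimates}

\begin{prop}[Stability estimate]\label{prop:stab}
In both cases, if $1+t\le\ell^n$, then
\[
\E\|\psi_t-\wt\psi_t\|^2\le C(1+t)^2\ell^{-2n}+C\int_0^t\Tr(\Gamma\rho_s)\,ds,
\]
with $C$ independent of $\eps$.
\end{prop}

\begin{prop}[Weighted estimate, Case I]\label{prop:wI}
For every $\tau>0$ there is $C_1>0$ such that, if $0<\mu\le1$ and $\delta\le2$, then
\[
\E\|e^{\mu(\Phi-b)}\wt\psi_t\|^2\le C_1\exp(2\mu\kappa_\tau t+C_1\delta t),\qquad t\ge0.
\]
\end{prop}

\begin{prop}[Weighted estimate, Case II]\label{prop:wII}
For every $c'>\kf$ there are $\theta\in(0,1)$ and $C>0$ such that, if $\mu>0$ and
\begin{equation}\label{small}
\eps=(\mu/\theta)^2,\qquad\mu^{-1}\delta+\ell^{-1}e^{\mu\ell}\le\theta^2,
\end{equation}
then
\[
\E\|e^{\mu(\Phi-b)}\wt\psi_t\|^2\le Ce^{2\mu c't}\|\psi_0\|_\cQ^2,\qquad t\ge0.
\]
\end{prop}

\subsection{Proofs of the main results}
We combine these propositions through the inequality
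\begin{equation}\label{split}
\Tr(\chi_\eta\rho_t)=\E\|\chi_\eta\psi_t\|^2\le2\,\E\|\psi_t-\wt\psi_t\|^2+2e^{-2\mu(\eta-b)}\,\E\|e^{\mu(\Phi-b)}\wt\psi_t\|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (assuming Propositions \ref{prop:stab} and \ref{prop:wI})]
Put $T:=1+t$, $\ell:=r/2$ and $y:=\ell^n/T$. The last term of \eqref{main} is a multiple of $y^{-2}$, so we may assume that $y$ is larger than any fixed constant. Then $\ell$ is large as well. Choose
\[
\mu:=\min\Big\{\frac{\log y}{\ell},\ \frac{r}{C_1T}\Big\}.
\]
Then $\mu\le n\ell^{-1}\log\ell\le1$ and $T\ell^{-n}e^{\mu\ell}\le1$. Hence $\delta\le2$ and
\[
C_1\delta t\le C_1T\mu^2+C_1\le\mu r+C_1.
\]
For $\eta=b+\kappa_\tau t+r$, inequality \eqref{split} and the two propositions give
\[
\Tr(\chi_\eta\rho_t)\le Cy^{-2}+Ce^{-\mu r}.
\]
Since $e^{-\mu r}=\max\{y^{-2},e^{-r^2/(C_1T)}\}$, this is \eqref{main}.
\end{proof}

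\begin{proof}[Proof of Corollary \ref{cor:main}]
Choose $\tau$ with $\kappa_\tau<c$. We have $\kappa_\tau\ge0$, since otherwise \eqref{main} with $r=|\kappa_\tau|t/2$ and $t\to\infty$ would contradict $\Phi\ge1$. For $\eta\ge a+ct$,
\[
r:=\eta-b-\kappa_\tau t\ge\min\{1-b/a,\,1-\kappa_\tau/c\}\,\eta,\qquad1+t\le C\eta.
\]
So the right side of \eqref{main} is at most $C(1+t)^2\eta^{-2n}$. The positive part $\lambda_+$ of $\lambda$ satisfies $\chi_b\lambda_+=0$, and $\rho_t\le\rho_{\rm st}+\beta_t\lambda_+$. It remains to apply \eqref{main} to a multiple of $\lambda_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S} (assuming Propositions \ref{prop:stab} and \ref{prop:wII})]
Since $H\ge1$, it suffices to consider large $r$. Fix $c'\in(\kf,c)$ and let $\theta$ be given by Proposition \ref{prop:wII}. Put
\[
M:=\frac{n}{1-c'/c},\quad\sigma:=\tfrac12\min\{1,n-1\},\quad\mu:=\frac{M\log r}{r},\quad\ell:=\frac{\sigma r}{M},\quad\eps:=\frac{\mu^2}{\theta^2}.
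\]
Then $e^{\mu\ell}=r^\sigma$. Hence, for large $r$, condition \eqref{small} holds and $1+t\le1+r/c\le\ell^n$.

Take $\eta=b+r$ in \eqref{split}. Since $t\le r/c$, the last term is at most
\[
Ce^{-2\mu(r-c't)}\|\psi_0\|_\cQ^2\le Cr^{-2n}\|\psi_0\|_\cQ^2.
\]
The first term is bounded by Proposition \ref{prop:stab} and the inequality $\Gamma\le\eps^mH^m$. This proves \eqref{mainS}.

Next, let $\psi_0\in\cQ$ be any unit vector. By (S2), $\psi_t$ is a solution in $\cQ$. We use \eqref{ito} with $h=HP_\Lambda$ and let $\Lambda\to\infty$. By (S3),
\[
\frac d{dt}\E\|\psi_t\|_\cQ^2\le\nu\big(E-\E\|\psi_t\|_\cQ^2\big),
\]
which gives the bound on $\Tr(H\rho_s)$.

Finally, apply \eqref{mainS} with $m=1$ and a slope between $\kf$ and $c$. This yields \eqref{all} for compactly supported states of finite energy. These are dense in trace norm and $\beta_t$ is a contraction, so \eqref{all} holds for all states.
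\end{proof}

\section{Proofs of the stability and weighted estimates}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:stab}}
Let $w:=\psi-\wt\psi$ and $T:=1+t$. Then
\[
d(P_\Lambda w)=\big(-iHP_\Lambda w+\Gamma P_\Lambda\wt\psi+P_\Lambda f\big)ds+\sum_jP_\Lambda g_j\,dB_j,
\]
where, by \eqref{trunc},
\[
f=-\tfrac12Nw+O(\ell^{-n})\wt\psi,\qquad g=Ww+O(\ell^{-n})\wt\psi.
\]
We apply It\^o's formula to $\|P_\Lambda w\|^2$. The absorption contributes
\[
2\Re\lan w,\Gamma P_\Lambda\wt\psi\ran=2\Re\lan w,\Gamma P_\Lambda\psi\ran-2\lan w,\Gamma P_\Lambda w\ran\le\tfrac12\|\Gamma^{1/2}\psi\|^2.
\]
Letting $\Lambda\to\infty$ in the other terms, we obtain
\[
\frac d{ds}\E\|w_s\|^2\le\tfrac12\Tr(\Gamma\rho_s)+\E\big[2\Re\lan w,f\ran+\|g\|^2\big].
\]
The leading terms $-\lan w,Nw\ran$ and $\|Ww\|^2$ cancel. Therefore
\begin{align*}
2\Re\lan w,f\ran+\|g\|^2&\le C\ell^{-n}\|w\|\|\wt\psi\|+C\ell^{-2n}\|\wt\psi\|^2\\
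&\le T^{-1}\|w\|^2+CT\ell^{-2n}\|\wt\psi\|^2.
\end{align*}
Now $\E\|\wt\psi\|^2\le2+2\E\|w\|^2$ and $T\ell^{-2n}\le T^{-1}$. Hence
\[
\frac d{ds}\E\|w_s\|^2\le CT^{-1}\E\|w_s\|^2+CT\ell^{-2n}+\tfrac12\Tr(\Gamma\rho_s).
\]
Since $w_0=0$, Gronwall's inequality on $[0,t]$ completes the proof.\qed

\subsection{The deformed equation}
We first derive the equation satisfied by $e^{\mu(\Phi-b)}\wt\psi_t$. In Case I, put $\cX:=\cH$ and
\[
Y_z:=-i(\wt H(z)-H)-\tfrac12\wt N(z).
\]

In Case II, put $\cX:=\cQ$. By (S1), $\|u\|_\cQ^2$ is comparable to $\|\nabla u\|^2+\|(1+V_+)^{1/2}u\|^2$. Hence $e^{i\xi\Phi}$ is a strongly continuous group on $\cQ$, of norm at most $C\lan\xi\ran$. As quadratic forms, $H(\xi)=H+Z_\xi$, where
\[
Z_z:=-zv+z^2|\nabla\Phi|^2,\qquad v:=p\cdot\nabla\Phi+\nabla\Phi\cdot p=i[H,\Phi].
\]
Since $Z_\xi$ is bounded from $\cQ$ to $\cH$, we have $\cD(H(\xi))=\cD(H)$.

Let $R:=(1+\eps H)^{-1}$. Expanding $\Gamma=(1+\eps H)(1-R)^m$, we find a polynomial $q$, depending only on $m$, such that
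\begin{equation}\label{Gq}
\Gamma=\eps H+q(R).\qquad\text{In particular,}\quad\eps H\le\Gamma+C.
\end{equation}
Since $\|H^{1/2}R\|\le\eps^{-1/2}$, we have, for $|z|<2$,
\[
\|\eps Z_zR\|_{\cB(\cH)}+\|\eps RZ_z\|_{\cB(\cQ)}\le C|z|\sqrt\eps.
\]
For small $\eps$, the Neumann series thus shows that $R_z:=(1+\eps H+\eps Z_z)^{-1}$ is analytic in $|z|<2$, and that
\begin{equation}\label{qR}
q(R_z)-q(R)=O(|z|\sqrt\eps)\quad\text{both on }\cH\text{ and on }\cQ.
\end{equation}
We put
\begin{equation}\label{Yz}
Y_z:=-(i+\eps)Z_z-\big(q(R_z)-q(R)\big)-\tfrac12\wt N(z).
\end{equation}
This is an analytic family in $\cB(\cQ,\cH)$. Moreover, $\|H^{1/2}e^{tK}\|\le C_\eps(1+t^{-1/2})$, so the existence statement of Subsection \ref{sec:exist} applies.

\begin{lemma}\label{lem:conj}
Let $0<\mu\le1$, and let $\eps$ be small in Case II. Then $u_t:=e^{\mu(\Phi-b)}\wt\psi_t$ is the solution in $\cX$ with coefficients $(Y_{-i\mu},\wt W(-i\mu))$ and initial value $e^{\mu(\Phi-b)}\psi_0$.
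\end{lemma}

\begin{proof}
For $|z|<2$, let $u^z$ be the solution in $\cX$ with coefficients $(Y_z,\wt W(z))$ and initial value $e^{iz(\Phi-b)}\psi_0$. It is analytic in $z$, since $\psi_0$ has bounded spectral support, and $u^0=\wt\psi$.

For real $z$, the operator $e^{iz\Phi}$ preserves $\cD(H)$ and $\cX$, and $e^{iz\Phi}(K+Y)e^{-iz\Phi}=K+Y_z$. Testing against $\cD(H)$ and using uniqueness, we get $u_t^z=e^{iz(\Phi-b)}\wt\psi_t$. For a bounded interval $I$, the identity
\[
\chi_I(\Phi)u_t^z=e^{iz(\Phi-b)}\chi_I(\Phi)\wt\psi_t
\]
therefore extends by analyticity to $|z|<2$. Take $z=-i\mu$ and let $I\uparrow\R$.
\end{proof}

In both cases, \eqref{N1} and \eqref{trunc} give, for $\delta\le2$,
\begin{equation}\label{env}
\wt W(-i\mu)^*\wt W(-i\mu)-\Re\wt N(-i\mu)=2\mu\Re(W^*W^{(1)})+O(\delta).
\end{equation}

\subsection{Proof of Proposition \ref{prop:wI}}
Let $L_\mu$ be the generator \eqref{avg} with coefficients $(Y_{-i\mu},\wt W(-i\mu))$. By Lemma \ref{lem:conj},
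\[
\E\|u_t\|^2=\Tr\big(e^{tL_\mu}|u_0\ran\lan u_0|\big),\qquad\|u_0\|\le1.
\]
By \eqref{trunc}, the operator $L_\mu-L$ is bounded on the trace class, with norm at most $C(\mu+\delta)\le C\sqrt\delta$. Hence
\begin{equation}\label{close}
\|e^{sL_\mu}-\beta_s\|\le C\sqrt\delta,\qquad0\le s\le\tau,
\end{equation}
where constants may now depend on $\tau$. Furthermore, $\Tr((L_\mu-L)\rho)=\Tr(D\rho)$, where, by \eqref{trunc} and \eqref{env},
\[
D:=2\Re Y_{-i\mu}+\wt W(-i\mu)^*\wt W(-i\mu)=2\mu\gamma+O(\delta).
\]

Let $\rho\ge0$. We take the trace in Duhamel's formula and use that $\beta_s$ preserves the trace. With \eqref{close} and $\mu\le\sqrt\delta$, this gives
\begin{align*}
\Tr(e^{\tau L_\mu}\rho)&=\Tr\rho+\int_0^\tau\Tr(De^{sL_\mu}\rho)\,ds\\
&\le(1+C\delta)\Tr\rho+2\mu\tau\Tr(\gamma_\tau\rho)\le e^{2\mu\tau\kappa_\tau+C\delta}\Tr\rho.
\end{align*}
Since $e^{\tau L_\mu}$ preserves positivity, we may iterate this $\lfloor t/\tau\rfloor$ times. By \eqref{close}, the remaining time interval costs a constant factor.\qed

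\subsection{Proof of Proposition \ref{prop:wII}}
Choose $c''<c'$ and $\alpha>0$ such that
\begin{equation}\label{alpha}
\gamma\le c''+\alpha(H-E).
\end{equation}
We take $\theta$ small, and the constants below do not depend on it. By \eqref{small}, we have $\mu\le\theta^2$, $\sqrt\eps\le\theta$ and $\delta\le\theta^2\mu$. Let $u$ be as in Lemma \ref{lem:conj}, and put
\[
F_0(t):=\E\|u_t\|^2,\qquad F_1(t):=\E\|u_t\|_\cQ^2.
\]

\emph{Step 1: the norm.} We have
\[
-(i+\eps)Z_{-i\mu}=(1-i\eps)\mu v+(i+\eps)\mu^2|\nabla\Phi|^2,
\]
and $v$ is symmetric on $\cQ$. Together with \eqref{qR}, \eqref{Yz} and \eqref{env}, this gives
\[
2\Re\lan u,Y_{-i\mu}u\ran+\|\wt W(-i\mu)u\|^2\le2\mu\big(\lan u,\gamma u\ran+C\theta\|u\|^2\big).
\]
We use \eqref{ito} with $h=P_\Lambda$, drop the term containing $\Gamma$ and let $\Lambda\to\infty$. By \eqref{alpha},
\begin{equation}\label{F0}
F_0'\le2\mu\big((c''-\alpha E+C\theta)F_0+\alpha F_1\big).
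\end{equation}

\emph{Step 2: the energy.} Now take $h=HP_\Lambda$ in \eqref{ito}. The only term of $Y_{-i\mu}$ that is not bounded on $\cQ$ is the one containing $Z_{-i\mu}$. By \eqref{Gq} and $\mu=\theta\sqrt\eps$, it contributes at most
\begin{align*}
C\mu\|HP_\Lambda u\|\,\|u\|_\cQ&\le\theta\eps\|HP_\Lambda u\|^2+C\theta\|u\|_\cQ^2\\
&\le\theta\lan u,HP_\Lambda\Gamma u\ran+C\theta\|u\|_\cQ^2.
\end{align*}
The first term on the right is absorbed by the term $-2\lan u,h\Gamma u\ran$ in \eqref{ito}. This is the purpose of $\Gamma$.

In the remaining terms we let $\Lambda\to\infty$ by dominated convergence. By \eqref{truncQ}, \eqref{small} and \eqref{qR}, their limit is at most
\[
\|Wu\|_{\ell^2(\cQ)}^2-\Re\lan u,Nu\ran_\cQ+C\theta\|u\|_\cQ^2.
\]
Hence (S3) yields
\begin{equation}\label{F1}
F_1'\le\nu EF_0-\nu'F_1,\qquad\nu':=\nu-C\theta\ge\nu/2.
\end{equation}

\emph{Step 3: conclusion.} Let $F:=F_0+2\mu\alpha F_1/\nu'$. When we combine \eqref{F0} and \eqref{F1}, the terms containing $F_1$ cancel. For $\theta$ small enough,
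\[
F'\le2\mu\big(c''+C\theta+\alpha E(\nu/\nu'-1)\big)F_0\le2\mu c'F.
\]
Finally, $u_0=e^{\mu\min\{\Phi-b,0\}}\psi_0$. This multiplier and its gradient are bounded by one, so $F(0)\le C\|\psi_0\|_\cQ^2$. Gronwall's inequality completes the proof.\qed

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

\subsection{Proof of (a)}
If $c>\kappa_*$, choose $\tau$ with $\kappa_\tau<c$ and apply \eqref{main} with $r=(c-\kappa_\tau)t$. Conversely, suppose that $\cP_t(c)\to0$ along a sequence $t\to\infty$. We show that $c\ge\kappa_*$. Fix $M\ge2(\kappa+|c|)+1$ and put $s:=Mt$. Below, $o(\cdot)$ refers to this sequence, with $M$ fixed.

\emph{Step 1: a fast localized state.} We use IMS localization. The operator $\gamma_t(\xi)$ is the time average of $\gamma(\xi)$ under the dynamics defined by $H(\xi)$ and $W(\xi)$. These differ from $H$ and $W$ by $O(|\xi|)$, so Duhamel's formula gives
\[
\|\gamma_t(\xi)-\gamma_t\|\le Ct|\xi|+\|\gamma(\xi)-\gamma\|.
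\]
The last term is bounded and tends to zero as $\xi\to0$. Indeed, $H^{(1)}$ and $W^{(1)}$ are norm limits of difference quotients, each of which has a norm continuous orbit.

Let $\phi\in C_c^\infty((0,1))$ be real with $\|\phi\|_{L^2}=1$, and put $\phi_b:=s^{-1/2}\phi((\Phi-b)/s)$. Then $\int\phi_b^2\,db=1$ and, by Plancherel's theorem,
\[
\int\phi_b\gamma_t\phi_b\,db=\int|\hat\phi(\xi)|^2\gamma_t(\xi/s)\,d\xi=\gamma_t+O(M^{-1})+o(1).
\]
Since $\kappa_t\ge\kappa_*$, there are $b$ and a unit vector $\psi_0$ in the range of $\chi_{(b,b+s)}(\Phi)$ such that
\begin{equation}\label{fast}
\lan\psi_0,\gamma_t\psi_0\ran\ge\kappa_*-CM^{-1}-o(1).
\end{equation}

\emph{Step 2: its mean displacement.} Let $\rho_0=|\psi_0\ran\lan\psi_0|$. By Theorem \ref{thm:main} for $\Phi$ and for $-\Phi$, the distribution of $\Phi$ in $\rho_t$ has a finite first moment. By \eqref{Cn} and \eqref{N1}, as $\xi\to0$,
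\begin{align*}
L'(e^{i\xi\Phi})e^{-i\xi\Phi}&=-i(H(\xi)-H)+W^*(W(\xi)-W)-\tfrac12(N(\xi)-N)\\
&=i\xi\gamma+O(|\xi|^{\min\{n,2\}}).
\end{align*}
Differentiating $\Tr(e^{i\xi\Phi}\rho_t)$ at $\xi=0$, we get $\Tr(\Phi\rho_t)-\Tr(\Phi\rho_0)=t\lan\psi_0,\gamma_t\psi_0\ran$. Equivalently,
\begin{equation}\label{mean}
t\big(\lan\psi_0,\gamma_t\psi_0\ran-c\big)=\int_\R\Big(\Tr(\chi_{\eta+ct}\rho_t)-\|\chi_\eta\psi_0\|^2\Big)d\eta.
\end{equation}

The integrand is non-positive for $\eta\le b$. For any $\eta$, we split $\psi_0=\chi_\eta\psi_0+(1-\chi_\eta)\psi_0$ and use $0\le\beta_t'(\chi_{\eta+ct})\le1$ to obtain
\[
\Tr(\chi_{\eta+ct}\rho_t)^{1/2}\le\|\chi_\eta\psi_0\|+\cP_t(c)^{1/2}.
\]
So the interval $[b,b+2s]$ contributes at most $6s\,\cP_t(c)^{1/2}=o(t)$ to \eqref{mean}.

For $\eta=b+2s+y$ with $y\ge0$, we have $\eta+ct\ge(b+s)+\kappa t+(y+s/2)$. By \eqref{main} with $r=y+s/2$, these $\eta$ contribute $O(t^{3-2n})=o(t)$. With \eqref{fast}, we conclude that $\kappa_*-c\le CM^{-1}$. Now let $M\to\infty$.\qed

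\subsection{Proof of (b)}
We use Howland's device \cite{How} of adding a clock variable. Since $d\ge2$, the space $L^2(S^{d-1})$ is isomorphic to $L^2(\R_y)$. Polar coordinates thus identify $L^2(\R^d)$ with $L^2([1,\infty))\otimes L^2(\R_y)$ in such a way that $\x$ is multiplication by the first variable. Define
\[
T_1:=2,\qquad r_k:=kT_k,\qquad T_{k+1}:=T_k+\pi r_k^n,\qquad I_k:=[T_k,T_{k+1}).
\]
Let $S_k$ translate $L^2([1,2])$ by $r_k$ and vanish on its orthogonal complement. Put
\[
H:=-i\partial_y+\sum_{k\ge1}r_k^{-n}(S_k+S_k^*)\otimes\chi_{I_k}(y).
\]
The first term commutes with $\Phi$, and $S_k(\xi)=e^{i\xi r_k}S_k$. The intervals $I_k$ are disjoint, so the norm of a sum of this form is the supremum of the norms of its terms. Since $|e^{ia}-\sum_{0\le j<n}(ia)^j/j!|\le C|a|^n$ for real $a$, the operator $H$ is of class $\cC^n$. Its commutators with $\Phi$ of orders $1\le j\le n$ have norm $\sup_kr_k^{j-n}\le1$, and $\Phi^{-1}$ preserves $\cD(H)=\cD(\partial_y)$. So \eqref{old} holds for integer $n$.

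Take $\psi_0=\chi_{[1,2]}\otimes\chi_{[0,1]}$ and solve the equation along the characteristics $y=y_0+t$. A complete passage through $I_k$ applies $e^{-i\pi(S_k+S_k^*)}$, which equals $-1$ on $L^2([1,2])$. Hence, for $T_k\le t\le T_{k+1}-1$,
\[
\Tr(\chi_{r_k}\rho_t)=\int_0^1\sin^2\big(r_k^{-n}(t+y_0-T_k)\big)\,dy_0.
\]
It suffices to consider $c\ge1$. For $k\ge2c$ and $t=r_k/c$, the argument of the sine lies in $[r_k^{1-n}/(2c),1]$. Therefore $\Tr(\chi_{ct}\rho_t)\ge(ct)^{2-2n}/(16c^2)$ along these times.\qed

\subsection{Proof of (c)}
Take $H=1-\Delta$, and let $W$ be given by \eqref{grw} with $\zeta=1$. Choose $g$ real, even, normalized and compactly supported, belonging to the Sobolev space of order $m$ but to none of higher order. Then
\[
L\rho=-i[H,\rho]-\rho+\int\rho(y,y)\,|g(\cdot-y)\ran\lan g(\cdot-y)|\,dy.
\]
Thus, at rate one, the position is measured and the state is replaced by $g$ centered at the outcome. Let $\rho_0=|g\ran\lan g|$. By the Dyson series, $\rho_t$ is a mixture of translates of the vectors $e^{is\Delta}g$, $s\le t$. So $\Tr(H^m\rho_t)$ is finite and constant.

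The same series describes the position at time $t$. Let $s_1,s_2,\dots$ be the waiting times of a Poisson process of rate one, and let $J$ be its number of jumps up to time $t$. The position has the law of
\[
X:=X_1+\dots+X_J+X'.
\]
Given the waiting times, the summands are independent, $X_i$ has the even density $|e^{is_i\Delta}g|^2$, and $X'$ has the corresponding density for the remaining time.

L\'evy's inequality \cite[Proposition 2.3]{LT} states that $\PP(\max_i|\Xi_i|>r)\le2\PP(|\sum_i\Xi_i|>r)$ for finitely many independent symmetric random vectors $\Xi_i$. We apply it conditionally on the waiting times. Unconditionally, the $X_i$ are i.i.d., and $\PP(J<t/2)\le e^{-t/C}$. With $G(r):=\PP(|X_1|>r)$, we obtain
\begin{equation}\label{levy}
\Tr(\chi_{ct}\rho_t)\ge\PP(|X|>ct)\ge\tfrac12\Big(1-(1-G(ct))^{\lfloor t/2\rfloor}\Big)-e^{-t/C}.
\end{equation}

Up to scaling, $|e^{is\Delta}g|$ is the modulus of the Fourier transform of $e^{i|x|^2/4s}g$. Since $g$ has compact support, this function has the same Sobolev regularity as $g$. Hence $\E|X_1|^{2m+\eps}=\infty$ for every $\eps>0$. It follows that $\limsup_{r\to\infty}r^{2m+\eps}G(r)=\infty$ for every $\eps>0$. For $t\ge2$, the first term on the right of \eqref{levy} is at least $C^{-1}\min\{1,tG(ct)\}$, and the claim follows.\qed

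\appendix
\section{Analytic approximation and commutator expansions}\label{app}

The first lemma is an operator version of the classical approximation of smooth functions by entire functions of exponential type. Let $\varphi(z):=\frac1{2\pi}\int e^{izy}h(y)\,dy$, where $h\in C_c^\infty((-1,1))$ equals one near zero. Then $\varphi$ is entire, and for all integers $k\ge0$,
\begin{equation}\label{PW}
|\varphi(\xi+iy)|\le C_k\lan\xi\ran^{-k}e^{|y|},\qquad\int_\R\xi^k\varphi(\xi)\,d\xi=\delta_{k0}.
\end{equation}
For $\ell\ge1$ we define, by a strong integral,
\[
\wt A(z):=A+\int_\R\ell\varphi(\ell(\xi-z))\,(A(\xi)-A)\,d\xi,\qquad\wt A:=\wt A(0).
\]

\begin{lemma}\label{lem:trunc}
Let $A$ be of class $\cC^n$. Then $\wt A(z)-A$ is an entire family of bounded operators, and $\wt A(z)=e^{iz\Phi}\wt Ae^{-iz\Phi}$ for real $z$. For $\mu\ge0$,
\begin{equation}\label{jack}
\Big\|\wt A(-i\mu)-A-\sum_{1\le k<n}\frac{\mu^k}{k!}A^{(k)}\Big\|\le C\ell^{-n}e^{\mu\ell}.
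\end{equation}
Under {\rm(S1)} and {\rm(S2)}, the families $\wt W(z)$ and $\wt N(z)$ are also entire as operators on $\cQ$, and they satisfy \eqref{truncQ}.
\end{lemma}

\begin{proof}
Analyticity follows from \eqref{PW}. The identity for real $z$ follows from a change of variables and $\int\varphi=1$. By \eqref{PW} and a contour shift,
\[
\int_\R\ell\varphi(\ell(\xi-z))\,\xi^k\,d\xi=z^k
\]
for all complex $z$. We insert \eqref{Cn} into the definition of $\wt A(-i\mu)$. The left side of \eqref{jack} is then at most
\[
C\int\ell\,|\varphi(\ell\xi+i\ell\mu)|\,|\xi|^n\,d\xi\le C\ell^{-n}e^{\mu\ell}.
\]

For the last statement, let $A=W$ or $N$. Then
\begin{equation}\label{ftc}
A(\xi)-A=i\int_0^\xi A^{(1)}(\xi')\,d\xi'.
\end{equation}
The group $e^{i\xi\Phi}$ is strongly continuous on $\cQ$, with norm at most $C\lan\xi\ran$. By (S2), the norm of \eqref{ftc} on $\cQ$ is therefore at most $C|\xi|\lan\xi\ran^2$. Inserting this in the definition of $\wt A(z)$ and using \eqref{PW} gives analyticity and \eqref{truncQ}.
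\end{proof}

The second lemma is standard in commutator theory. We include its proof for completeness.

\begin{lemma}\label{lem:old}
Assume \eqref{old}, with the commutators understood as quadratic forms. Then $H$ and $W$ are of class $\cC^n$.
\end{lemma}

\begin{proof}
Let $S:=\Phi^{-1}$, so that $0\le S\le1$. Testing the form $H^{(1)}=[\Phi,H]$ on $S\cD(H)$ gives $[H,S]=SH^{(1)}S$ on $\cD(H)$. Hence $\|[H,(1-S)^k]\|\le Ck$. It follows that
\[
\Phi_\eps:=(S+\eps)^{-1}=\sum_{k\ge0}(1+\eps)^{-k-1}(1-S)^k
\]
is bounded on $\cD(H)$ with the graph norm, and that
\[
[\Phi_\eps,H]=(1+\eps\Phi)^{-1}H^{(1)}(1+\eps\Phi)^{-1}.
\]
Therefore, for $u\in\cD(H)$,
\[
He^{-i\xi\Phi_\eps}u=e^{-i\xi\Phi_\eps}\Big(Hu+i\int_0^\xi e^{i\xi'\Phi_\eps}[\Phi_\eps,H]e^{-i\xi'\Phi_\eps}u\,d\xi'\Big).
\]
Let $\eps\to0$. Since $H$ is closed, $e^{i\xi\Phi}$ preserves $\cD(H)$ and \eqref{ftc} holds for $A=H$.

The same argument gives \eqref{ftc} for any bounded $A$ with a bounded commutator. Moreover, $\|W^{(k)}\|^2\le\sum_j\|\mathrm{ad}_{\x}^kW_j\|^2$. Iterating \eqref{ftc} $n$ times yields \eqref{Cn} for $H$ and $W$.
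\end{proof}

\end{document}
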